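\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\Euc}{\omega_{\mathrm{Euc}}}
\newcommand{\cyl}{\omega_{\mathrm{cyl}}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Type II singularities of the Chern-Ricci flow]{Type II singularities of the Chern-Ricci flow on complex surfaces}
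\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the K\"ahler-Ricci flow contracts an exceptional curve on a surface, the singularity is of Type I. We show that this fails generically for the Chern-Ricci flow: the singularity is of Type II as soon as the torsion has a nonzero normal component at one point of the curve. On every non-minimal surface we also find an open set of Gauduchon initial metrics for which we determine the blow-up exponents. The minimum of the Riemannian scalar curvature is then $-(T-t)^{-5+o(1)}$, its integral is $-(T-t)^{-1+o(1)}$, and the volume form along the curve is $(T-t)^{2+o(1)}$. The last two exponents are extremal among all initial metrics.
\end{abstract}

\maketitle

\section{Introduction}

The Chern-Ricci flow, introduced by Gill \cite{G} and Tosatti-Weinkove \cite{TW3}, extends the K\"ahler-Ricci flow to Hermitian metrics. Its study on complex surfaces has been guided by the analogy between the two flows \cite{TW,TWs}. In this paper we show that their non-collapsing singularities are in general quite different, and we measure the difference.

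Throughout, $M$ is a compact complex surface and $\omega_0$ is a Gauduchon metric, so that $\de\db\omega_0=0$. We consider the maximal solution of
\begin{equation}\label{crf}
\frac{\de}{\de t}\omega=-\Ric(\omega),\qquad \omega|_{t=0}=\omega_0,\qquad t\in[0,T),
\end{equation}
where $\Ric(\omega)=-\ddbar\log\det g$. It exists until the volume of $M$, or of a curve of negative self-intersection, tends to zero \cite{TW3}. Assume that $T<\infty$ and that the flow is \emph{non-collapsing}, that is, the volume of $M$ does not tend to zero. Then finitely many disjoint $(-1)$ curves are \emph{contracted}, meaning that their areas tend to zero, and away from these curves $\omega(t)$ converges smoothly to a metric \cite[Theorem 1.1]{TW}.

The singularity is of \emph{Type I} if the curvature is $O((T-t)^{-1})$, and of \emph{Type II} otherwise. For K\"ahler $\omega_0$, Conlon-Hallgren-Ma \cite{CHM} proved that it is always of Type I, and by \cite{CCD} it is modeled on the shrinking soliton of Feldman-Ilmanen-Knopf \cite{FIK}. Collapsing singularities on K\"ahler surfaces are of Type I as well \cite{CCHZ,XZ}. For non-K\"ahler $\omega_0$, Gill-Smith \cite{GS} showed that the Chern scalar curvature is unbounded. Under a condition $(*)$ which forces $d\omega_0$ to vanish along the contracted curves, there are results on Gromov-Hausdorff convergence and on continuing the flow \cite{TW,To}. We know of no earlier result on the type of a non-K\"ahler, non-collapsing singularity.

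Write $R=\tr{\omega}{\Ric(\omega)}$ for the Chern scalar curvature and $S$ for the Riemannian one. For a Gauduchon metric on a surface, the formulas of \cite{Ga} give
\begin{equation}\label{scal}
S=c_1R-c_2|\de\omega|^2,\qquad |\de\omega|^2\le c_3|\mathrm{Rm}^{\mathrm{Ch}}|,
\end{equation}
with universal constants $c_i>0$. The inequality holds because the two scalar traces of the Chern curvature tensor $\mathrm{Rm}^{\mathrm{Ch}}$ differ by a multiple of $|\de\omega|^2$.

\medskip

{\bf Torsion along the exceptional curve.} \ The \emph{normal torsion} of $\omega_0$ along a $(-1)$ curve $E$ is the section $V\mapsto(\iota_V\de\omega_0)|_E$ of $N_E^*\otimes\Lambda^{1,1}_E$. It vanishes identically if and only if $d\omega_0(X,JX,\cdot)=0$ for all $X\in TE$.

\begin{theorem}\label{thm1}
Suppose that \eqref{crf} is non-collapsing at time $T<\infty$, and that the normal torsion of $\omega_0$ along some contracted curve is not identically zero. Then
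$$\liminf_{t\to T^-}\ (T-t)\min_M S(\cdot,t)=-\infty.$$
In particular the singularity is of Type II, both for the Riemannian and for the Chern curvature tensor.
\end{theorem}

\begin{remark}\label{generic}
(1) The hypothesis is generic. Let $\gamma$ be a $(1,0)$ form which vanishes along $E=\{w=0\}$, and let $\zeta$ be a coordinate on $E$. Then $f=\de_w\gamma_\zeta|_E$ is an arbitrary smooth section of $K_E\otimes N_E^*\cong\mathcal{O}(-1)$. The $\de\db$-closed form $\db\gamma+\de\ov{\gamma}$ restricts to zero on $E$ and has normal torsion $\pm\db f$. This is also arbitrary, since $H^1(\mathbb{P}^1,\mathcal{O}(-1))=0$.

(2) On a non-minimal surface of nonnegative Kodaira dimension every solution is non-collapsing in finite time \cite[Theorem 1.5]{TW3}. On these surfaces, an open and dense set of Gauduchon metrics therefore develops Type II singularities.
\end{remark}

{\bf Blow-up rates.} \ Let $\pi:M\to N$ blow down $E$, and let $z$ be coordinates on $N$ centered at $\pi(E)$. Put
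$$r=|z|,\qquad \sigma=T-t,\qquad L=\log(1/\sigma).$$
There is a limit to how fast any solution can degenerate.

\begin{theorem}\label{thm2}
Suppose that \eqref{crf} is non-collapsing at time $T<\infty$. Then there is $C$ such that for $t$ close to $T$,
$$\omega^2\ge C^{-1}(r^2+\sigma^2L^{-6})\,\omega_0^2$$
near each contracted curve, and $\int_MS\,\omega^2\ge-CL^5/\sigma$.
\end{theorem}

Our main result is that these exponents are attained, and that they are stable under perturbation of the initial metric.

\begin{theorem}\label{thm3}
Let $E$ be a $(-1)$ curve on a compact complex surface $M$. There is a nonempty $C^\infty$-open set of Gauduchon metrics $\omega_0$ for which \eqref{crf} is non-collapsing at a time $T<\infty$, contracts exactly $E$, and has the following properties.
\begin{enumerate}
\item[(a)] Uniformly as $r+\sigma\to0$,
$$\omega^2=(r+\sigma)^{2+o(1)}\,\omega_0^2.$$
\item[(b)] As $t\to T^-$,
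$$\max_M|\de\omega|^2=\sigma^{-5+o(1)},\qquad \min_MS=-\sigma^{-5+o(1)},\qquad \int_MS\,\omega^2=-\sigma^{-1+o(1)}.$$
\end{enumerate}
\end{theorem}

\begin{remark}
(1) No symmetry is assumed. Note that along the K\"ahler-Ricci flow $S$ is bounded from below.

(2) Here is the heuristic reason for these results. On the sphere of radius $r$, the asymptotic cone of the soliton of \cite{FIK} has size $r^{\sqrt2}$. The form $d\omega$ does not change along the flow, and if the normal torsion is nonzero it forces $\omega$ to have size at least $r$ there. So the torsion is the dominant term at small scales.

(3) We expect (a) and (b) to hold for generic $\omega_0$, but we prove them only on an open set. We do not prove an upper bound for the full curvature tensor, and we do not decide whether the singularity is of Type I under condition $(*)$.
\end{remark}

Section \ref{sectest} contains maximum principle estimates and the proof of Theorem \ref{thm2}, and Section \ref{sectthm1} the proof of Theorem \ref{thm1}. The key to Theorem \ref{thm3} is an integral estimate in Section \ref{sectscreen}. It says that the torsion screens off the logarithmic pole of the volume form at radius $\sigma$. We use it in Section \ref{sectinit} to construct the initial metrics, and again in Section \ref{sectthm3} to follow the flow up to time $T$.

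\section{Proof of Theorem \ref{thm2}}\label{sectest}

Let $B=\{r\le1\}\subset M$ and $B^*=B\setminus E$, with the coordinates scaled so that $B$ meets no other contracted curve. Near $E$ we also use the coordinates $(\zeta,w)$ with $z=(w,w\zeta)$, up to a unitary change of $z$. Define
$$\rho=\log r^2,\qquad \lambda=1-\rho,\qquad \xi=z_1\de_1+z_2\de_2,$$
$$\FS=\ddbar\rho,\qquad \cyl=r^{-2}\Euc=\FS+\mn\de\rho\wedge\db\rho,\qquad \mu=\cyl^2 .$$
A function $G$ on $B^*$ \emph{has a pole} if $G+\rho$ extends smoothly to $B$. For a Hermitian metric $\omega$ on $B$ we write $\Delta=\tr{\omega}{\ddbar}$ and
$$x=\tr{\cyl}{\omega},\quad y=|\xi|^2_\omega,\quad \Lambda=\tr{\omega}{\cyl},\quad P=\tr{\omega}{\FS},\quad F=\log\frac{\omega^2}{\Euc^2},\quad v=F+\rho .$$
The functions $x$, $y/r^2$ and $v$ are smooth on $B$, with $y\le x$ and $\omega|_E=x\,\FS$. The volume form $\omega^2$ is $e^v$ times a fixed smooth volume form. Computing in a unitary frame for $\cyl$ which contains $\xi$, we get
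\begin{equation}\label{alg}
\begin{gathered}
\omega^2=r^2e^v\mu,\qquad \Lambda\,\omega^2=x\,\mu,\qquad P\,\omega^2=y\,\mu,\qquad \Delta\rho=P,\\
\Lambda=P+|\de\rho|^2\ge 2r^{-1}e^{-v/2},\qquad \Delta r^a\ge\tfrac{a^2}{4}r^a\Lambda\quad(0<a\le2).
\end{gathered}
\end{equation}
If $\omega$ is Gauduchon, and $\psi$ has a pole and vanishes near $\de B$, then the Poincar\'e-Lelong formula gives
\begin{equation}\label{flux}
\int_{B^*}\Delta\psi\,\omega^2=4\pi\int_E\omega .
\end{equation}

All of our metrics will satisfy $d\omega=d\ho$ for a fixed Gauduchon metric $\ho$. Constants may depend on $\ho$, and are uniform when $\ho$ varies in a small $C^\infty$ neighborhood. Let $\ho_E$ be the pullback of $\ho|_E$ under the projection $B\to E$, which is a closed form. Expanding in $w$ and $\ov{w}$,
\begin{equation}\label{taylor}
\ho-\ho_E=O(r),\qquad \de\omega=b\,\de\rho\wedge\FS+O(r^2),
\end{equation}
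where the errors and their derivatives are measured with $\cyl$. The function $b$ satisfies $b(cz)=c\,b(z)$ for $c\in\mathbb{C}^*$, and represents the normal torsion. We regard $\beta=|b|/r$ as a function on $E$. Writing $\de\omega=\iota_{\ov{Z}}\mu$, we have $\ov{Z}=\frac{\mn}{2}b\,\ov{\xi}+O(r^2)$, and $|\de\omega|^2$ is a constant multiple of $r^{-4}e^{-2v}|Z|^2_\omega$. Hence
\begin{equation}\label{tors}
C^{-1}\Big(\beta^2\frac{y}{r^2}-Cx\Big)e^{-2v}\le|\de\omega|^2\le C\Big(\frac{y}{r^2}+x\Big)e^{-2v}.
\end{equation}

Along a flow contracting $E$ we have $\int_E\omega=2\pi\sigma$, and on $B^*$,
$$\de_t\omega=\ddbar F,\qquad \de_tF=\Delta F=-R .$$
From $\de_tR=\Delta R+|\Ric|^2$ and the minimum principle,
\begin{equation}\label{Rlow}
R\ge\min_MR(\cdot,0),\qquad R\ge-2/t .
\end{equation}
Since $\int_MR\,\omega^2=2\int_M\Ric(\omega_0)\wedge\omega$ is bounded, so is $\int_M|R|\,\omega^2$.

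We need our estimates in two situations, which we treat together.
\begin{enumerate}
\item[(P)] $\omega(t)$ solves \eqref{crf}. We set $H=\de_t-\Delta$ and $G=F$.
\item[(S)] $\omega$ is a single metric with $\Ric(\omega)\le A\ho$ and $\omega^2\le A\ho^2$. We set $H=-\Delta$. We let $G$ be the \emph{Green function} of $\omega$: it has a pole, $\Delta G=0$ on $B^*$, and $G=0$ on $\de B$. It is obtained by solving a Dirichlet problem for $\Delta(G+\rho)=P$ on $B$.
\end{enumerate}
By \emph{the boundary} we mean $\de B$, together with $\{t=0\}$ in case (P). In both cases $HG=0$ and $H(G+\rho)=-P$. So if $A$ is large enough for the boundary values, the maximum principle gives
$$G\ge-A,\qquad G+\rho\le A .$$
For functions on $B^*$ which are bounded above we may ignore $E$ in the maximum principle, by adding $\ve\rho$ and letting $\ve\to0$.

\begin{lemma}\label{diffineq}
In cases \emph{(P)} and \emph{(S)} we have on $B^*$
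$$H\log\frac{x+r}{r^2}\le\frac{Cr}{x+r}\,\Lambda,\qquad H\log(y+r^2)\le\frac{Cr^2}{y+r^2}\,\tr{\omega}{\ho}.$$
\end{lemma}

\begin{proof}
Let $\eta$ be a nonvanishing holomorphic vector field, and choose local coordinates with $\eta=\de_1$. Put
$$(\alpha_\eta)_i=\de_1g_{i\ov1}-\de_ig_{1\ov1},\qquad (\Xi_\eta)_{i\ov j}=\de_1\de_{\ov1}g_{i\ov j}-\de_i\de_{\ov j}g_{1\ov1}.$$
These tensors are linear in $\omega$ and vanish for closed forms, so they can be computed from $\ho$ or from $\ho-\ho_E$. Differentiating $\log\det g$ twice, and using $|\de_1g|^2\ge g^{\ov ji}\de_1g_{i\ov1}\ov{\de_1g_{j\ov1}}/g_{1\ov1}$, we obtain
\begin{equation}\label{eta}
-\Ric(\eta,\ov\eta)-\Delta|\eta|^2\le\tr{\omega}{\Xi_\eta}-\frac{\big|\de|\eta|^2+\alpha_\eta\big|^2}{|\eta|^2}.
\end{equation}
We use this in two ways.
\begin{itemize}
\item Sum over $\eta=\de/\de z_1,\de/\de z_2$, and set $f=x/r^2$, $a=1/r$ and $\Gamma=\Lambda$.
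\item Take $\eta=\de/\de w$ on $\{|\zeta|\le1\}$, and set $f=y/|w|^2$, $a=1+|\zeta|^2$ and $\Gamma=\tr{\omega}{\ho}$.
\end{itemize}
In both cases \eqref{taylor}, \eqref{eta} and the Cauchy-Schwarz inequality give a $(1,0)$ form $\alpha$ with
$$H(f+a)\le Ca\Gamma-\frac{|\de f+\alpha|^2}{f},\qquad |\de a-\alpha|^2\le Ca^2\Gamma .$$
Indeed, in case (P) the Ricci term equals $\de_tf$. In case (S) it is at least $-Ca\Gamma$, because $\ho\le C\cyl$, $r\Lambda\ge C^{-1}$ and $\tr{\omega}{\ho}\ge C^{-1}$. Now
$$|\de(f+a)|^2\le\frac{f+a}{f}|\de f+\alpha|^2+\frac{f+a}{a}|\de a-\alpha|^2,$$
and therefore $H\log(f+a)\le Ca\Gamma/(f+a)$. Since $\log|w|^2$ is pluriharmonic, this proves the lemma.
\end{proof}

The idea of estimating the product $xy/r^2$ below is due to Song-Weinkove \cite{SW} in the K\"ahler case. Adding convex terms to absorb torsion is in the spirit of Phong-Sturm \cite{PS}.

\begin{proposition}\label{apriori}
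In cases \emph{(P)} and \emph{(S)}, let $\ell=A+1-(G+\rho)\ge1$ and
$$Q_1=\log\frac{(x+r)(y+r^2)}{r^2\lambda^4},\qquad Q_2=\log\frac{(x+r)^2}{\ell^4e^{G+\rho}}+e^{-G/2}.$$
If $x\le A$ and $Q_1\le A$ on the boundary, then
\begin{equation}\label{xy}
x\le C,\qquad Q_1\le C,\qquad y\le Cr\lambda^2 .
\end{equation}
Moreover, $Q_2$ is at most the larger of $C$ and its supremum on the boundary.
\end{proposition}

\begin{proof}
By Lemma \ref{diffineq}, $H(x+r)\le Cr\Lambda$. So $H(x+C'r)\le0$ for large $C'$ by \eqref{alg}, and $x\le C$.

Next, $H(-\log\lambda)\le-\Lambda/\lambda^2$. Since $y+r^2\le x+r\le C$, we have
$$\frac{r}{x+r}\le e^{-Q_1/2}\lambda^{-2},\qquad \frac{r^2}{y+r^2}\le Ce^{-Q_1}\lambda^{-4}.$$
Thus $HQ_1<0$ wherever $Q_1$ is large. It follows that $Q_1\le C$, and then $y^2\le Cr^2\lambda^4$.

Finally,
$$HQ_2\le\frac{Cr\Lambda}{x+r}-P-\frac{4|\de(G+\rho)|^2}{\ell^2}-\frac14e^{-G/2}|\de G|^2 .$$
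We have $\Lambda\le P+2|\de(G+\rho)|^2+2|\de G|^2$ and $r/(x+r)\le Ce^{-G/2}\ell^{-2}e^{-Q_2/2}$. Hence
$$HQ_2\le(Ce^{-Q_2/2}-C^{-1})\,e^{-G/2}\ell^{-2}\Lambda,$$
and the maximum principle applies again.
\end{proof}

The bound for $y$ lets us do potential theory on the complex lines through the origin. From now on we write $r_*(\sigma)=\sigma/L^4$.

\begin{lemma}\label{lines}
Let $\sigma$ be small. Suppose that $D$ has a pole, and that
$$D\ge-A,\qquad d:=D+\rho\le A,\qquad |\xi\ov\xi D|\le Ar\lambda^2/\sigma .$$
Then $d\ge2\log(\sigma/L^3)-C$ on $B$, and $d\le\sup_Ed+C$ on $\{r\le r_*(\sigma)\}$.
\end{lemma}

\begin{proof}
Let $r_1=\sigma/L^3$. The lower bound is clear for $r\ge r_1$. For $r\le r_1$ we have $|\xi\ov\xi d|\le C\,\xi\ov\xi(r/r_1)^{1/2}$. So on the disc $\{r\le r_1\}$ of each line, $d$ is within $C$ of the harmonic function with the same boundary values. That function is at least $2\log r_1-A$, which gives the lower bound. At the center it exceeds $2\log r_1-A$ by at most $CL$. By Harnack's inequality it then varies by at most $C$ on $\{r\le r_1/L\}$.
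\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\ho=\omega_0$. By \cite[Theorem 1.1]{TW}, Proposition \ref{apriori} applies for some $A$. Let $D$ be the average of $F$ over $[t,t+\sigma/2]$. Then $\frac{\sigma}{2}\ddbar D=\omega(t+\sigma/2)-\omega(t)$, so Lemma \ref{lines} applies. By \eqref{Rlow} we have $F(\cdot,t)\ge D-C$. Together with $F\ge-A$, this gives
\begin{equation}\label{vlow}
e^v\ge C^{-1}(r^2+\sigma^2L^{-6}).
\end{equation}
Then by \eqref{alg}, \eqref{tors} and \eqref{xy},
$$\int_B|\de\omega|^2\omega^2\le C\int_0^1\frac{r\lambda^2}{r^2+\sigma^2L^{-6}}\,\frac{dr}{r}\le\frac{CL^5}{\sigma}.$$
The theorem now follows from \eqref{scal}.
\end{proof}

We record one more fact for later use. Let $|p,q|\le1$ be the chordal distance on $E=\mathbb{P}^1$. A smooth function $d$ on $E$ with mean value $\bar d$ satisfies
\begin{equation}\label{green}
d(p)=\bar d+\frac{1}{2\pi}\int_E\log|p,q|^2\,\ddbar d(q).
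\end{equation}
In particular, $\|d-\bar d\|_{L^1}$ is bounded in terms of the total variation of $\ddbar d$.

\section{Proof of Theorem \ref{thm1}}\label{sectthm1}

Suppose for a contradiction that $S\ge-C/\sigma$. By \eqref{scal}, $|\de\omega|^2\le C_1R+C/\sigma$. Work in a small polydisc with coordinates $(\zeta,w)$, centered at a point of $E$ where $\beta\neq0$. In this section we write
$$u=\log\det g,\qquad h=g_{\zeta\ov\zeta},\qquad p=g_{w\ov w}.$$
Then $\de_tg_{i\ov j}=u_{i\ov j}$ and $\de_tu=-R\le C$, so $u\le C$. Also $h\le C$ by \eqref{xy}.

We have $|\de\omega|^2=e^{-2u}|Z'|^2_\omega$ for a smooth, time-independent vector field $Z'$ with $dw(Z')\ne0$. Therefore $|Z'|^2_\omega\ge C^{-1}e^u/h$ and $p\le C(|Z'|^2_\omega+h)$. Our assumption now gives, for some $c>0$,
\begin{equation}\label{two}
\frac{c}{h}\le-\de_te^u+\frac{Ce^u}{\sigma},\qquad cp\le-\de_te^{2u}+\frac{C}{\sigma}.
\end{equation}
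Fix a smooth cutoff function $\chi(\zeta)\ge0$ with integral one. Let $\langle f\rangle(s,t)$ be the average of $f$ over $\{|w|=s\}$ with weight $\chi$.

\emph{(i) $\langle u\rangle(0,t)$ has a finite limit as $t\to T^-$.} \ The area of $E$ is $2\pi\sigma$, so Jensen's inequality gives $\langle1/h\rangle(0,t)\ge C^{-1}/\sigma$. By \eqref{two}, on $E$,
$$\de_t\langle e^u\rangle\le\frac{C\langle e^u\rangle-C^{-1}}{\sigma}.$$
Since $\langle e^u\rangle$ remains positive and $\int^T dt/\sigma=\infty$, it remains bounded away from zero. As $u-Ct$ is decreasing in $t$, it follows that $v\ge-C$ for all $t$ on a fixed subset of $E$ of positive measure.

Let $d$ be the average of $v|_E$ over $[t,t+\sigma/2]$. The form
$$\ddbar d=\tfrac2\sigma\big(\omega(t+\sigma/2)-\omega(t)\big)+\FS$$
has bounded total variation on $E$. By \eqref{green} and the previous paragraph, $d$ is bounded in $L^1$. Since $v(\cdot,t)\ge d-C$, the function $\langle u\rangle(0,t)-Ct$ is bounded below. It is also decreasing, which proves (i).

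\emph{(ii) The normal direction is small.} \ Define
$$q(\zeta,s,t)=\frac1\pi\int_{|w|<s}\log\frac{s^2}{|w|^2}\;p(\zeta,w,t)\,dA(w)\ge0 .$$
By Jensen's formula, $\de_tq$ is the average of $u(\zeta,\cdot,t)$ over $\{|w|=s\}$ minus $u(\zeta,0,t)$. Given $\ve>0$, by (i) and $\de_tu\le C$ we can choose $t_*$ close to $T$, and then $s_*$ small, so that
$$\de_t\langle q\rangle\le\ve\qquad\text{for }t\ge t_*,\ s\le s_* .$$
By \eqref{two}, $\int p\,dt\le C$ over every time interval $\{\sigma'\le\sigma\le2\sigma'\}$. Over such an interval,
\begin{equation}\label{qint}
\int q(\zeta,s,t)\,dt\le Cs^2 .
\end{equation}
Take $\sigma'=s/\sqrt\ve$. For small $s$ we get $\langle q\rangle\le C\sqrt\ve\,s$ at some time in this interval, and hence at all later times. Thus $\sup_{\sigma\le s}\langle q\rangle=o(s)$ as $s\to0$.

\emph{(iii) Conclusion.} \ Since $\de_th=u_{\zeta\ov\zeta}$, for $s'\le s$ we have
$$\langle h\rangle(s',t)=\langle h\rangle(0,t)+O(s)+\int\chi_{\zeta\ov\zeta}\,\big(q(\zeta,s',t)-q(\zeta,s',0)\big)\,dA(\zeta).$$
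Now take averages, with weight $\chi$, over $\{|w|\le s/2,\ s/4\le\sigma\le s\}$. By \eqref{qint} the average of $h$ is $O(s)$. By (ii) the average of $p$ is $o(1/s)$. Since $e^u\le hp$ and $u\le C$, the average of $e^u$ is $o(1)$.

Choose a time with $\sigma\in[s/2,s]$ at which the spatial average of $e^u$ is $o(1)$. Integrate the first inequality of \eqref{two} from that time until $\sigma=s/4$, and average in space. The right side is $o(1)$. The left side is at least $C^{-1}$, by Jensen's inequality. This is a contradiction.

The statement about the Chern curvature follows from \eqref{scal} and \eqref{Rlow}. This completes the proof of Theorem \ref{thm1}.

\section{A screening estimate}\label{sectscreen}

From now on we assume that $b\not\equiv0$. In this section $\sigma$ is a small parameter, $L=\log(1/\sigma)$ and $m=L^{3/4}$. Let $\omega$ be a Gauduchon metric on $B$ with $d\omega=d\ho$, and let $G$ be any function with a pole. For $k\in\mathbb{R}$, define
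$$\cE(k)=\int_{\{k<G<k+m\}}\left(\frac{|\de G|^2}{m^2}+\frac{|\Delta G|}{m}\right)\omega^2 .$$
The following lemma is where the torsion is used. It requires no bound on $\omega$.

\begin{lemma}\label{screen}
Suppose that $\{G>k\}\subset\{r\le r_0\}$ with $r_0\le1/2$, and let $W=\{G>k+m\}$. Then for $\sigma^2\le s\le1/4$,
\begin{align}
\int_{W\cap\{r\ge s\}}y\,\mu&\le CL\,\cE(k),\label{s1}\\
\int_{W\cap\{s\le r\le2s\}}\beta^2\mu&\le\frac{C\sqrt L\,\cE(k)}{s}+Cr_0 .\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma$ be a fixed cutoff function of $(G-k)/m$, equal to $0$ where $G\le k$ and to $1$ on $W$. It is smooth on $B$ and vanishes near $\de B$, and
$$\int(|\de\gamma|^2+|\Delta\gamma^2|)\,\omega^2\le C\cE(k).$$
Let $U=(r^2+s^2)^{1/L}$, so that $e^{-4}\le U\le2$. Since $\log U$ is plurisubharmonic, $|\de U|^2\le2\Delta U$. The Gauduchon condition gives $\int\Delta(U\gamma^2)\,\omega^2=0$. Expanding this and using the Cauchy-Schwarz inequality, we get $\int\gamma^2\Delta U\,\omega^2\le C\cE(k)$. For $r\ge s/2$ we have $\Delta\log(r^2+s^2)\ge C^{-1}(P+s^2r^{-2}\Lambda)$, and so
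\begin{equation}\label{s3}
\int_{\{r\ge s/2\}}\gamma^2\Big(y+\frac{s^2}{r^2}x\Big)\mu\le CL\,\cE(k).
\end{equation}
This proves \eqref{s1}.

Next, for any smooth function $u$, Stokes' theorem and $\de\db\omega=0$ give
\begin{equation}\label{stokes}
\int\gamma^2\,\db u\wedge\de\omega=-\int\de u\wedge\db\gamma^2\wedge\omega-\int u\,\de\db\gamma^2\wedge\omega .
\end{equation}
Take $u=s\,\ov b\,r^{-2}\eta(\rho)$. Here $\eta$ is a translate of a fixed nondecreasing function, with $\eta=0$ for $r\le s/2$, $\eta=1$ for $r\ge4s$, and $\eta'\ge C^{-1}$ for $s\le r\le2s$. We have $|u|+|du|_{\cyl}\le Cs/r$. By \eqref{s3}, the right side of \eqref{stokes} is $O(\sqrt L\,\cE(k))$.

On the other hand $\ov\xi(\ov b\,r^{-2})=0$, so $b\,\ov\xi u=s\beta^2\eta'$. By \eqref{taylor}, the left side of \eqref{stokes} has absolute value at least
$$\frac s2\int\gamma^2\beta^2\eta'\mu-Csr_0 .$$
This proves \eqref{s2}.
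\end{proof}

We now turn this into a pointwise bound.

\begin{proposition}\label{key}
Let $\omega_1,\omega_2$ be Gauduchon metrics on $B$ with $d\omega_i=d\ho$, $y_i\le Ar\lambda^2$ and $\int_E\omega_i=2\pi\sigma_i$. Assume that $\sigma_2=\sigma$ and $200\sigma\le\sigma_1\le400\sigma$. Let $D$ and $G$ be functions with poles such that
$$\omega_2-\omega_1=(\sigma_1-\sigma_2)\ddbar D,\qquad -A\le D\le G+A,\qquad G+\rho\le A$$
on $B^*$. Suppose that $\cE(k)\le A\sigma/m$ for some $k\ge m$, where $\cE$ is computed from $\omega_1$ and $G$. Then for $\sigma$ sufficiently small,
$$\sup_{\{r\le r_*(\sigma)\}}(D+\rho)+2L\le k+1.01\log\frac{\sup_Ex_1}{\sigma_1}+Cm .$$
\end{proposition}

\begin{proof}
Since $G\le A-\rho$ and $k\ge m$, Lemma \ref{screen} applies with $r_0=1/L$. Let $d=D+\rho$ and $d'=\max(D,k+m+A)+\rho$. Then $d'=d$ near $E$, and on each line through the origin
$$\xi\ov\xi d'\ge-\sigma^{-1}\mathbf{1}_W\,y_1$$
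in the sense of distributions. For $\sigma\le r\le2\sigma$ we also have
$$d'\le k+m-2L+C+CL\,\mathbf{1}_W .$$
Apply Jensen's formula to $d'$ on the disc of radius $s$ in each line. Then average over $s\in[\sigma,2\sigma]$, and over the lines with weight $\beta^2$. This gives
$$\frac{\int_Ed\,\beta^2\FS}{\int_E\beta^2\FS}\le k+m-2L+C+CL\int_{W\cap\{\sigma\le r\le2\sigma\}}\!\!\beta^2\mu+\frac C\sigma\int_{W\cap\{r\le2\sigma\}}\!\!\log\frac{2\sigma}{r}\;y_1\,\mu .$$
By \eqref{s2}, the first integral term is at most $CL^{3/2}/m+C\le Cm$. In the second, the region $r\le\sigma/L^3$ contributes $O(1)$, since $y_1\le Ar\lambda^2$. By \eqref{s1}, the rest contributes at most $C(L/m)\log L\le Cm$.

On $E$ we have $\ddbar d=(\omega_2-\omega_1)/(\sigma_1-\sigma_2)+\FS$, which has bounded total variation. So \eqref{green} shows first that $\bar d\le k-2L+Cm$, and then that
$$d(p)\le\bar d+\frac{\sigma_1}{\sigma_1-\sigma_2}\int_E\big(-\log|p,q|^2\big)\frac{\omega_1(q)}{2\pi\sigma_1}.$$
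The function $|p,\cdot|^2$ is uniformly distributed on $[0,1]$ with respect to $\FS/2\pi$. The probability measure $\omega_1/2\pi\sigma_1$ has density at most $\sup_Ex_1/\sigma_1$ with respect to it. Hence the last integral is at most $1+\log(\sup_Ex_1/\sigma_1)$. This proves the estimate on $E$, and Lemma \ref{lines} extends it to $\{r\le r_*(\sigma)\}$.
\end{proof}

To bound $\cE(k)$ we will use a smooth convex function $\Theta$ with the following properties: $\Theta=0$ on $(-\infty,k-m]$, $\Theta'=1$ near $+\infty$, and $\Theta'\ge C^{-1}$, $\Theta''\ge C^{-1}/m$ on $[k,k+m]$. If $G<k-m$ on $\de B$, then \eqref{flux} gives
\begin{equation}\label{theta}
\int_{B^*}\big(\Theta''(G)|\de G|^2+\Theta'(G)\Delta G\big)\,\omega^2=4\pi\int_E\omega .
\end{equation}

\section{The initial metrics}\label{sectinit}

Extend $r$ to a smooth positive function on $M\setminus E$. The form $\theta=\ddbar\rho$ extends to a smooth closed form on $M$, cohomologous to $-2\pi[E]$. Consequently, if $\omega'$ is Gauduchon, $c\ge0$, and $\alpha=\omega'-c\theta$ satisfies $\int_E\alpha\ge0$, then
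\begin{equation}\label{num}
\int_M\alpha\wedge\omega'>0,\qquad \int_M\alpha^2>0,\qquad \int_{C}\alpha>0
\end{equation}
for every irreducible curve $C\ne E$.

Let $\omega_N$ be a Gauduchon metric on $N$, and fix $\ve>0$ such that $\pi^*\omega_N+\ve'\theta>0$ for $0<\ve'\le2\ve$. By Remark \ref{generic}, a small perturbation of $\pi^*\omega_N$ gives a real $\de\db$-closed form $\chi$ with the following properties:
\begin{itemize}
\item $\chi|_E=0$;
\item $\chi+\ve'\theta>0$ for $\ve'\in[\ve/2,2\ve]$;
\item its normal torsion $b$ is a nonzero multiple of $z_1$.
\end{itemize}
Set $\ho=\chi+\ve\theta$. For this $b$, and for all $C^1$-close ones,
\begin{equation}\label{betaint}
\int_E\beta^{-1}\FS\le C .
\end{equation}

Let $\Omega$ be a volume form on $N$ equal to $\Euc^2$ on $\pi(B)$. Put $\sigma_j=200^{-j}$ and $L_j=\log(1/\sigma_j)$, and let $J$ be a large integer. \emph{Until the end of the proof of Proposition \ref{boot}, all constants are independent of $J$.} For $0<a\le\ve/4$ we solve
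\begin{equation}\label{ma}
\omega^{(a)}=\chi+a\theta+\ddbar\vp^{(a)}>0,\qquad (\omega^{(a)})^2=e^{\vp^{(a)}}\Big(1+\frac{\sigma_J^2}{r^2}\Big)\pi^*\Omega .
\end{equation}
To see that this is possible, note that $\chi+a\theta$ satisfies \eqref{num} and has integral $2\pi a>0$ over $E$. By Buchdahl's Nakai-Moishezon criterion \cite{Bu}, a $\de\db$-closed form with these properties becomes a metric after adding $\ddbar$ of a function. Since $(1+\sigma_J^2/r^2)\pi^*\Omega$ is a smooth volume form, Cherrier's theorem \cite{Ch} gives a unique smooth solution of \eqref{ma}.

\begin{lemma}\label{static}
We have $|\vp^{(a)}|\le C$, the metrics $\omega^{(a)}$ satisfy \emph{(S)} with a uniform constant, and $\tr{\ho}{\omega^{(a)}}\le Cr^{-C}$.
\end{lemma}

\begin{proof}
We drop the index $a$. The function $\vp$ is $C\ho$-plurisubharmonic, so $\vp-\sup\vp$ is bounded in $L^1$. Also $\int e^\vp\pi^*\Omega\le\int(\chi+a\theta)^2\le C$. Jensen's inequality then gives $\vp\le C$. The functions $\log(r^2+\sigma_J^2)$ are also $C\ho$-plurisubharmonic, so (S) follows.

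At the minimum of $\vp-\frac\ve2\rho$ we have $\omega\ge C^{-1}\ho$. Hence $\vp\ge\frac\ve2\rho-C$. On $B^*$ we have $\chi\ge-Cr\cyl$, so for large $C'$,
$$\chi+a\theta+C'\ddbar r\ge r\cyl .$$
The minimum of $\vp-C'r$ over $B$ is not attained on $E$. If it is attained in the interior, then $\omega^2\ge r^2\mu\ge C^{-1}\ho^2$ there. Hence $\vp\ge-C$ on $M$.

For the last bound we use Tsuji's trick, as in \cite{TW}. When $d\omega=d\ho$, the calculation of \cite[Proposition 3.1]{TW3} gives, along the flow and wherever $\tr{\ho}{\omega}\ge1$,
\begin{equation}\label{global}
H\log\tr{\ho}{\omega}\le C\,\tr{\omega}{\ho}+\frac{C(\tr{\omega}{\ho})^{1/2}}{\tr{\ho}{\omega}}\,|\de\log\tr{\ho}{\omega}| .
\end{equation}
This also holds in case (S), since the time derivative only contributes the term $-\tr{\ho}{\Ric(\omega)}\ge-C$. Let $\tilde\vp=\vp-\ve\rho$, choose $C_0$ with $\tilde\vp+C_0\ge1$, and consider the Phong-Sturm quantity
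\begin{equation}\label{PS}
\log\tr{\ho}{\omega}-A'\tilde\vp+\frac{1}{\tilde\vp+C_0}
\end{equation}
with $A'$ large. It tends to $-\infty$ along $E$, and $\omega-\ddbar\tilde\vp\ge C^{-1}\ho$. As in \cite[Lemma 2.4]{TW}, at its maximum either $(\tr{\ho}{\omega})^2\le A'^2(\tilde\vp+C_0)^3$, or the last term of \eqref{global} is absorbed and $\tr{\omega}{\ho}\le C$. In the second case $\tr{\ho}{\omega}\le C$. Either way, \eqref{PS} is bounded above.
\end{proof}

So Proposition \ref{apriori} applies uniformly to the metrics $\omega_j=\omega^{(\sigma_j)}$, where $j\ge j_0$ and $j_0$ is large and fixed. Let $G_j$ be their Green functions.

\begin{proposition}\label{greenbd}
On $B^*$ we have $\big|G_J-\log(1+\sigma_J^2/r^2)\big|\le CL_J^{3/4}$.
\end{proposition}

\begin{proof}
Let $d_j=(\vp^{(\sigma_{j+1})}-\vp^{(\sigma_j)})/(\sigma_j-\sigma_{j+1})$ and $D_j=d_j-\rho$. On $M\setminus E$,
$$\omega_{j+1}-\omega_j=(\sigma_j-\sigma_{j+1})\ddbar D_j .$$
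By \eqref{ma} and the concavity of $\log\det$,
\begin{equation}\label{sandwich}
\Delta_{\omega_{j+1}}D_j\le d_j\le\Delta_{\omega_j}D_j .
\end{equation}
At the minimum of $D_j$ this gives $d_j\ge0$, so $D_j\ge-C$ everywhere. A convex combination of solutions of \eqref{ma} is a subsolution, so $\vp^{(a)}$ is concave in $a$. Since it is bounded, $d_j\le C$.

By \eqref{alg}, for both metrics we now have $|d_j|\le C\lambda\le C\Delta r^{1/2}$ on $B^*$. Using $r^{1/2}$ as a barrier in \eqref{sandwich}, we get
\begin{equation}\label{GD}
G_{j+1}-C\le D_j\le G_j+C .
\end{equation}

Define
$$\kappa_j=\max\Big(0,\ \sup_{\{r\le r_*(\sigma_j)\}}(G_j+\rho)+2L_j\Big)\le2L_j .$$
The bound for $Q_2$ gives $\sup_Ex_j\le CL_j^2\sigma_je^{\kappa_j/2}$. We apply Proposition \ref{key} to $\omega_j$, $\omega_{j+1}$, $D_j$ and $G_j$, with $k=2m$. Its hypothesis on $\cE$ follows from \eqref{theta}, because $\Delta G_j=0$. Together with \eqref{GD} we obtain
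$$\kappa_{j+1}\le0.505\,\kappa_j+CL_j^{3/4},$$
and so $\kappa_J\le CL_J^{3/4}$. This proves the upper bound for $r\le r_*(\sigma_J)$. For larger $r$ it follows from the maximum principle. The lower bound follows from \eqref{GD}, Lemma \ref{lines} applied to $D_J$, and $G_J\ge0$.
\end{proof}

The open set of Theorem \ref{thm3} consists of the Gauduchon metrics
$$\omega_0=\omega_J+\nu,$$
where $J$ is large and fixed, and $\nu$ is sufficiently small in $C^\infty$, depending on $J$. We replace $\chi$ and $\ho$ by $\chi+\nu$ and $\ho+\nu$, so that $d\omega_0=d\ho$. Define
$$T=\frac1{2\pi}\int_E\omega_0,\qquad L_0=\log(1/T),$$
and let $G_0$ be the Green function of $\omega_0$. The functions $x$, $y/r^2$, $v$ and $G_0+\rho$ depend continuously on the metric. So for small $\nu$, the bounds on $x$, $Q_1$ and $\tr{\ho}{\omega}$ persist at $t=0$, and
\begin{equation}\label{init}
\big|F(\cdot,0)-2\log(1+T/r)\big|\le C,\qquad |F(\cdot,0)-G_0|\le CL_0^{3/4}.
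\end{equation}
Similarly $Q_2\le C$ at $t=0$ when it is formed with $G=G_0$. By \eqref{init}, $Q_2\le CL_0^{3/4}$ at $t=0$ when it is formed with $G=F$.

\begin{lemma}\label{start}
The flow starting at $\omega_0$ is non-collapsing at time $T$ and contracts exactly $E$. On $B^*\times[0,T)$ it satisfies \eqref{xy} and
$$F\ge-C,\qquad v\le C,\qquad Q_2\le CL_0^{3/4},\qquad F\le2\log(1+T/r)+CL_0^{3/4}.$$
\end{lemma}

\begin{proof}
Let $\dot\vp=\log(\omega^2/\ho^2)$ with $\vp(0)=\vp^{(\sigma_J)}$, and let $\tilde\vp=\vp-\ve\rho$. For $J$ large and $t\le T$,
$$\omega=\ho_t-\ve\theta+\ddbar\vp,\qquad \ho_t:=\ho+\sigma_J\theta-t\,\Ric(\ho)\ge\tfrac12\ho .$$
So the first assertion follows from \eqref{num} and the description of the existence time recalled in the introduction.

Next we bound $\omega$ on $\de B$, following \cite[Lemmas 2.2--2.4]{TW} with $\ho$ as the reference metric. The maximum principle gives $\vp\le C$ and $\tilde\vp\ge-C$. Away from $E$,
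$$H\tilde\vp=\dot\vp-2+\tr{\omega}{\ho_t},\qquad H\dot\vp=-\tr{\omega}{\Ric(\ho)}.$$
For $A'$ large, the quantities $\pm\dot\vp-A'\tilde\vp$ and \eqref{PS} are bounded above at $t=0$, by \eqref{ma} and Lemma \ref{static}. Consider their maxima at positive times.
\begin{itemize}
\item For $\dot\vp-A'\tilde\vp$ we get $\dot\vp\le2$ at the maximum. Thus $\dot\vp\le C$ outside $B$, and also inside $B$ since $Hv\le0$.
\item For $-\dot\vp-A'\tilde\vp$ we get $2e^{-\dot\vp/2}\le\tr{\omega}{\ho}\le C-C\dot\vp$, so $\dot\vp\ge-C$ at the maximum.
\item For \eqref{PS}, we argue as in Lemma \ref{static}. The second alternative now reads $\tr{\omega}{\ho}\le C+C|\dot\vp|$, and again $\tr{\ho}{\omega}=e^{\dot\vp}\tr{\omega}{\ho}\le C$.
\end{itemize}
So all three are bounded above, and $C^{-1}\ho\le\omega\le C\ho$ on $\de B$. The maximum principle and Proposition \ref{apriori} now give every estimate of the lemma except the last.

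For that one, let $\psi=\int_0^tF\,dt-t(G_0+C_1)$, which is smooth on $B$. By \eqref{init} we can choose $C_1\le CL_0^{3/4}$ with $F<G_0+C_1$ on the boundary. At an interior maximum of $\psi$ we have $\omega\le\omega_0+t\ddbar G_0$, where the last form is extended smoothly across $E$. The right side has trace $2$ with respect to $\omega_0$. Hence $\omega^2\le\omega_0^2$ and $\de_t\psi<0$ at this point. It follows that $\psi\le0$. Finally, $\de_tF\le2/t$ gives
$$F\le\frac1t\int_0^tF\,dt+2\le G_0+C_1+2 .$$
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sectthm3}

We continue with the flow of Lemma \ref{start}. For $0<\sigma\le T$ and $L\ge L_0$, define
$$\kappa(\sigma)=\sup_{\{r\le r_*(\sigma)\}}v(\cdot,T-\sigma)-2\log\sigma,\qquad K(L)=\max\Big(0,\ \sup_{\sigma\ge e^{-L}}\kappa(\sigma)\Big).$$
By \eqref{Rlow},
\begin{equation}\label{mono}
F(\cdot,t)\le F(\cdot,t')+2\qquad\text{for }T/2\le t'\le t<T .
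\end{equation}
The function $K$ controls $F$ on all of $B^*\times[0,T)$. Namely,
\begin{equation}\label{outer}
F\le K(L')+C(L')^{3/4}+2\log(1+\sigma/r),
\end{equation}
where $L'=1+\max\big(L_0,-\log\max(r,\sigma)\big)$. To see this, first replace $L'$ by $\log(1/\sigma)$. The inequality is then clear for $r\le r_*(\sigma)$, and for larger $r$ it follows from the maximum principle for $F$ on the space-time region $\{r\ge r_*(\sigma)\}$. In the remaining case $r>\sigma$ and $t>T/2$, apply this at the earlier time $T-\min(r,T/2)$ and use \eqref{mono}.

\begin{proposition}\label{boot}
If $J$ is sufficiently large, then $K(L)<L^{0.99}$ for all $L\ge L_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{start}, $K(L_0+\log1600)\le CL_0^{3/4}$. Suppose that $L$ is the first value with $K(L)=L^{0.99}$. In this proof we fix $\sigma=e^{-L}$ and $m=L^{3/4}$. Then $\sigma<T/1600$ and $\kappa(\sigma)=L^{0.99}$. For $T-800\sigma\le t\le T-\sigma$, the estimate \eqref{outer} gives
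\begin{equation}\label{rough}
e^F\le\sigma^{-0.001}(1+\sigma/r)^2,\qquad \{F>k_0\}\subset\{r\le\sigma^{0.48}\},
\end{equation}
where $k_0=(0.48L)^{0.99}+Cm$.

The new difficulty, compared with Proposition \ref{greenbd}, is that $F$ is not harmonic. Let $\cE_t$ be the energy of Section \ref{sectscreen} for $\omega(t)$ and $F(\cdot,t)$, and let
$$V(k,t)=\int_{B\cap\{F>k\}}\omega(t)^2 .$$

\emph{(i) Volume controls energy.} \ Let $k\ge k_0$, let $\sigma'$ be $200\sigma$ or $400\sigma$, and let $t_0=T-2\sigma'$. We claim that for some $t\in[t_0,t_0+\sigma']$,
\begin{equation}\label{goodtime}
\cE_t(k+2m)\le\frac Cm\Big(\sigma+\frac{V(k,t_0)}{\sigma}\Big).
\end{equation}
Take $\Theta$ as in \eqref{theta} for the level $k+2m$, and let
$$I(t)=\int_{B^*}\Big(\int_{-\infty}^F\Theta'(s)e^s\,ds\Big)\Euc^2 .$$
By \eqref{mono}, on our time interval
$$0\le I\le\int\Theta'(F)\,\omega^2\le CV(k,t_0).$$
We have $I'=\int\Theta'(F)\Delta F\,\omega^2$, and $\Delta F\le1/\sigma$ by \eqref{Rlow}. Hence \eqref{theta} gives
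$$\int\big(\Theta''(F)|\de F|^2+\Theta'(F)|\Delta F|\big)\omega^2\le C\sigma-2I'+\frac{CV(k,t_0)}{\sigma}.$$
Averaging in $t$ proves the claim.

\emph{(ii) Improving the volume bound.} \ By \eqref{rough}, $V(k_0,T-800\sigma)\le C\sigma^{1.919}$. So by (i) there is a time $t'\le T-400\sigma$ with $\cE_{t'}(k_0+2m)\le C\sigma^{0.919}/m$. For $\sigma\le s\le\sigma^{0.48}$, let
$$W_s=\{F(\cdot,t')>k_0+3m\}\cap\{s\le r\le2s\}.$$
Apply \eqref{s2} with $r_0=\sigma^{0.48}$. With H\"older's inequality and \eqref{betaint}, it gives
$$\mu(W_s)\le C\Big(\int_{W_s}\beta^2\mu\Big)^{1/3}\le C\big(\sigma^{0.919}/s\big)^{1/3}.$$
Since $\omega^2=r^4e^F\mu$, summing over dyadic values of $s$ yields
$$V(k_0+3m,t')\le C\sigma^{-0.001}\big(\sigma^4+\sigma^{1.92}\sigma^{0.439/3}\big)\le\sigma^2 .$$
By \eqref{mono}, $V(k_0+4m,T-400\sigma)\le C\sigma^2$. Using (i) once more, we find $t_1\in[T-400\sigma,T-200\sigma]$ with
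$$\cE_{t_1}(k_0+6m)\le C\sigma/m .$$

\emph{(iii) Conclusion.} \ Let $D$ be the average of $F$ over $[t_1,T-\sigma]$. By \eqref{mono},
$$F(\cdot,T-\sigma)-2\le D\le F(\cdot,t_1)+2 .$$
The bound for $Q_2$ in Lemma \ref{start} gives
$$\log\frac{\sup_Ex(\cdot,t_1)}{T-t_1}\le\tfrac12K(L)+Cm .$$
Now apply Proposition \ref{key} to $\omega(t_1)$, $\omega(T-\sigma)$, $D$ and $G=F(\cdot,t_1)$. We obtain
$$L^{0.99}=\kappa(\sigma)\le\big(0.48^{0.99}+0.505\big)L^{0.99}+CL^{3/4}.$$
The number in parentheses is less than $0.99$. Since $L\ge L_0$, this is impossible for $J$ large.
\end{proof}

We now fix $J$ and $\omega_0$, and allow constants to depend on them. As before, $\sigma=T-t$ and $L=\log(1/\sigma)$. Proposition \ref{boot}, \eqref{outer} and \eqref{vlow} give
\begin{equation}\label{vol}
e^v=(r+\sigma)^{2+o(1)},
\end{equation}
which is part (a) of Theorem \ref{thm3}. The bound for $Q_2$ then gives $x\le(r+\sigma)^{1-o(1)}$. For part (b) we need upper and lower bounds for $y$.

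\begin{lemma}\label{yup}
We have $y\le r^2(r+\sigma)^{-1-o(1)}$.
\end{lemma}

\begin{proof}
For $r\ge\sigma$ this follows from \eqref{xy}. On $\{r\le\sigma\}$, and for $t$ close to $T$, consider the smooth functions
$$p=1+y/r^2,\qquad Q=\log p+2v+3L .$$
Here $\tr{\omega}{\ho}\le C(P+xe^{-v})\le C(P+\sigma^{-2})$. By Lemma \ref{diffineq}, and by continuity on $E$,
$$HQ\le\frac Cp(P+\sigma^{-2})-P+\frac3\sigma .$$
Suppose that $p\ge1/\sigma$ at an interior maximum of $Q$. Then $P\le C/\sigma$ there, so $p=1+Pe^v\le2$ by \eqref{vol}, which is absurd. Hence $p\le CL^2/\sigma$ at any interior maximum, and the same holds on $\{r=\sigma\}$. Since $v=-2L+o(L)$ in our region, we conclude that $Q\le o(L)$, and then that $\log p\le L+o(L)$.
\end{proof}

\begin{lemma}\label{ylow}
There is $C_2$ such that $\int_{\{r\le C_2\sigma\}}\beta^2y\,\mu\ge\sigma^{1+o(1)}$.
\end{lemma}

\begin{proof}
Let $s$ be small, and let $\gamma=\ov b\,r^{-1}\eta(\rho)\,\db\rho$, where $\eta\ge0$ is a bump function supported in $\{s<r<2s\}$. By \eqref{taylor} and Stokes' theorem,
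$$C^{-1}s\le\Big|\int\de\omega\wedge\gamma\Big|=\Big|\int\omega\wedge\de\gamma\Big|\le C\int_{\{s\le r\le2s\}}x\,\mu .$$
Next let $\psi(\rho)$ be convex, with $\psi'=-1$ for $r\le s/2$, $\psi=0$ for $r\ge4s$, $\psi''\le C$ everywhere, and $\psi''\ge C^{-1}$ for $s\le r\le2s$. Then \eqref{flux} reads
$$\int\big(\psi''(x-y)+\psi'y\big)\mu=8\pi^2\sigma .$$
Combining these two relations,
$$C^{-1}s\le C\sigma+C\int_{\{r\le4s\}}y\,\mu .$$
Taking $4s=C_2\sigma$ with $C_2$ large gives $\int_{\{r\le C_2\sigma\}}y\,\mu\ge\sigma$. For any $\delta>0$, by \eqref{xy} and \eqref{betaint}, the set $\{\beta\le\sigma^\delta\}$ contributes at most $CL^2\sigma^{1+\delta}$ to this integral. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (b)]
Outside $B$ all quantities are bounded, by \cite[Theorem 1.1]{TW}. By \eqref{tors}, \eqref{vol} and Lemma \ref{yup},
$$\max_M|\de\omega|^2\le\sigma^{-5-o(1)}.$$
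Then \eqref{scal} and \eqref{Rlow} give $\min_MS\ge-\sigma^{-5-o(1)}$. The lower bound for $\int_MS\,\omega^2$ is contained in Theorem \ref{thm2}.

For the opposite inequalities let $B_t=\{r\le C_2\sigma\}$. By \eqref{vol} its volume is $\sigma^{4+o(1)}$. By \eqref{tors} and Lemma \ref{ylow},
$$\int_{B_t}|\de\omega|^2\omega^2\ge C^{-1}\int_{B_t}(\beta^2y-Cr^2x)e^{-v}\mu\ge\sigma^{-1+o(1)}.$$
Since $\int_M|R|\,\omega^2\le C$, it follows from \eqref{scal} that the integrals of $S$ over $B_t$ and over $M$ are both at most $-\sigma^{-1+o(1)}$. Dividing the integrals over $B_t$ by its volume, we get
$$\max_M|\de\omega|^2\ge\sigma^{-5+o(1)},\qquad \min_MS\le-\sigma^{-5+o(1)}.$$
This completes the proof of Theorem \ref{thm3}.
\end{proof}

\end{document}
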